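\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\def\vol{\mathop{\mathrm{Vol}}\nolimits}
\newcommand{\Fut}{\mathfrak F}
\newcommand{\grad}{\mathrm{grad}}

\title[Volume minimization for cKEM metrics]{A short proof of volume minimization for conformally K\"ahler, Einstein-Maxwell metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact K\"ahler manifold of complex dimension $m\ge 2$ with a fixed K\"ahler class.
Futaki and Ono showed that the Killing potential of a conformally K\"ahler, Einstein-Maxwell metric
is a critical point of a volume functional, and that the critical points are exactly the potentials
for which the obstruction $\Fut$ of Apostolov and Maschler vanishes.
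We give a short, self-contained proof. In suitable linear coordinates the derivative of the volume
is $-2m(m-1)\Fut$ at every point, and both assertions can be read off from this identity.
The independence of the K\"ahler metric, which earlier proofs quote, is derived from one lemma
based on Stokes' theorem.
\end{abstract}

\maketitle

\section{Introduction.}

Let $(M,J)$ be a compact connected K\"ahler manifold of complex dimension $m\ge 2$.
A conformally K\"ahler, Einstein-Maxwell metric (cKEM metric) is a metric $\tilde g=f^{-2}g$,
with $f$ a positive smooth function, such that

(a) $g$ is K\"ahler,

(b) $K=J\grad_g f$ is a Killing vector field of $g$,

(c) the scalar curvature $s_{\tilde g}$ is constant.

\noindent
For every positive $f$, the usual formula for a conformal change (see \cite{B}) reads
\begin{equation}\label{eq:conf}
s_{\tilde g}=f^{m+1}L_g(f^{1-m}),\qquad L_g=\frac{2(2m-1)}{m-1}\,\Delta_g+s_g,
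\end{equation}
where $\Delta_g=-\mathrm{div}_g\,\grad_g$.

The class of cKEM metrics contains the K\"ahler metrics of constant scalar curvature,
the Einstein metrics of Page \cite{Page} and Chen-LeBrun-Weber \cite{CLW}, and LeBrun's solutions
\cite{L1}, \cite{L2} of the Einstein-Maxwell equation on Hirzebruch surfaces.
Apostolov and Maschler \cite{AM} found a Futaki-type obstruction to their existence, which depends on
the choice of $K$ and of its potential. Futaki and Ono \cite{FO1} located the zeros of this obstruction
as the critical points of a volume functional, following the pattern set by Tian-Zhu \cite{TZ} for
K\"ahler-Ricci solitons and by Martelli-Sparks-Yau \cite{MSY} for Sasaki-Einstein metrics.
This led Viza de Souza \cite{V} to new examples; see \cite{F} for a recent survey.
Our aim is to give a simpler proof of the theorem of Futaki and Ono.

We keep the notation of \cite{FO1}. Fix a K\"ahler class $\Omega$ and a compact subgroup $G$ of the
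reduced automorphism group, for instance a maximal torus, with Lie algebra $\mathfrak g$.
Let $\mathcal K^G_\Omega$ be the set of $G$-invariant K\"ahler metrics $g$ whose K\"ahler form
$\omega=g(J\cdot,\cdot)$ lies in $\Omega$, and write $dv_g=\omega^m/m!$.
The elements of $\mathfrak g$ are Hamiltonian for such $\omega$, so each
$(K,a)\in\mathfrak g\times\mathbf R$ determines a potential $f_{K,a,g}$ by
$$
\iota_K\omega=-df_{K,a,g},\qquad \int_M f_{K,a,g}\,dv_g=a .
$$
Let $\mathcal P^G_\Omega$ be the open cone of pairs $(K,a)$ with $f_{K,a,g}>0$. For such a pair put
$\tilde g_{K,a}=f_{K,a,g}^{-2}\,g$ and
$\mathcal H^G_{\Omega,K,a}=\{\tilde g_{K,a}\,|\,g\in\mathcal K^G_\Omega\}$.
Abbreviating $f=f_{K,a,g}$ and $\tilde g=\tilde g_{K,a}$, the volume and the total scalar curvature
of $\tilde g$ are
$$
\vol(K,a)=\int_M f^{-2m}\,dv_g,\qquad S(K,a)=\int_M s_{\tilde g}\,f^{-2m}\,dv_g .
$$
We set $d_{\Omega,K,a}=S(K,a)/\vol(K,a)$ and
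$$
\tilde{\mathcal P}^G_\Omega=\{(K,a)\in\mathcal P^G_\Omega\,|\,d_{\Omega,K,a}=1\}.
$$
Finally, with $d\nu=f^{-2m-1}dv_g$, the cKEM-Futaki invariant of \cite{AM} is the linear function on
$\mathfrak g$ given by
\begin{equation}\label{eq:fut}
\Fut^G_{\Omega,K,a}(H)=\int_M(s_{\tilde g}-c_{\Omega,K,a})\,f_{H,b,g}\,d\nu,\qquad
c_{\Omega,K,a}=\frac{\int_M s_{\tilde g}\,d\nu}{\int_M d\nu}.
\end{equation}
By the choice of $c_{\Omega,K,a}$ it does not depend on $b$. We show in Proposition \ref{prop:indep} that
$\mathcal P^G_\Omega$, $\vol$, $S$, $c_{\Omega,K,a}$ and $\Fut^G_{\Omega,K,a}$ do not depend on $g$.

\begin{thm}[Futaki-Ono {\cite[Theorem 1.1]{FO1}}]\label{main}
Let $(K,a)\in\tilde{\mathcal P}^G_\Omega$.

$\mathrm{(a)}$ If $\mathcal H^G_{\Omega,K,a}$ contains a cKEM metric, then $(K,a)$ is a critical point of
$\vol:\tilde{\mathcal P}^G_\Omega\to\mathbf R$.

$\mathrm{(b)}$ The critical points of this function are exactly the pairs $(K,a)$ with
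$\Fut^G_{\Omega,K,a}\equiv0$.
\end{thm}

We shall prove slightly more: $\tilde{\mathcal P}^G_\Omega$ is a smooth hypersurface, and at each of its
points there is an explicit linear isomorphism $H\mapsto\xi_H$ from $\mathfrak g$ onto the tangent space
such that
\begin{equation}\label{eq:main}
d\vol(\xi_H)=-2m(m-1)\,\Fut^G_{\Omega,K,a}(H).
\end{equation}
This gives an exact meaning to the formula $d\vol=\mathrm{Fut}$ by which the result is summarized in
\cite{FO3}.

Let us compare this with the earlier proofs (our references to \cite{FO1} are to the arXiv version).
In \cite{FO1} the constraint $S=\vol$ is differentiated in the coordinates $(K,a)$. The outcome is a
relation between $\Fut$ and $d\vol$ containing the factor $\frac m{m-1}-c_{\Omega,K,a}$.
This suffices for (a). The factor can vanish, however (see section 3), and for (b) one goes through the
normalized Einstein-Hilbert functional \cite[section 2]{FO1}, \cite[section 3]{FO2},
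\cite[section 3]{FO3}. One differentiates it separately in $K$ and in $a$, shows that
$c_{\Omega,K,a}=d_{\Omega,K,a}$ at its critical points, and compares its restriction to
$\tilde{\mathcal P}^G_\Omega$ with the volume. The Sasakian counterpart of that argument is due to
Boyer, Huang, Legendre and T{\o}nnesen-Friedman \cite[Lemma 3.1]{BHLT}.
Our simplification is to split a variation of $f$ into a multiple of $f$ and a potential of $\nu$-mean zero.
Then $c_{\Omega,K,a}$ drops out, no auxiliary functional is needed, and \eqref{eq:main} follows in a few lines.

The independence of $g$ is quoted in \cite{FO1} from \cite{AM}, where it rests on the linearization of the
scalar curvature, the moment map picture and the equivariant Moser lemma.
We prove it without these tools. For this part we claim only the economy of the presentation.
Lemma \ref{lem:stokes} is the standard Stokes argument of equivariant cohomology \cite{DH}, \cite{AB},
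whose relevance here is pointed out in \cite{FO2}. The equivariant Ricci form, and the device of
differentiating a volume in its direction, are familiar from weighted K\"ahler geometry;
compare \cite{Lah}, \cite{I}, \cite{BJT}.

Section 2 contains the whole proof. Apart from calculus it uses only \eqref{eq:conf}, Bochner's formula
for Killing fields and basic K\"ahler identities, all to be found in \cite{B}.
Section 3, which is not needed for the proof, works out an example.

\section{Proof of Theorem \ref{main}}

Fix $g\in\mathcal K^G_\Omega$. The linear map $(K,a)\mapsto f_{K,a,g}$ identifies $\mathfrak g\times\mathbf R$
with the space $E$ of all potentials of elements of $\mathfrak g$, so we may regard $\vol$ and $S$ as
functions of a positive $f\in E$. By \eqref{eq:conf},
\begin{equation}\label{eq:S}
S=\int_M f^{1-m}L_g(f^{1-m})\,dv_g .
\end{equation}
Since $L_g$ is self-adjoint, the derivatives at $f$ in a direction $\phi\in E$ are
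\begin{equation}\label{eq:var}
d\vol(\phi)=-2m\int_M\phi\,d\nu,\qquad dS(\phi)=-2(m-1)\int_M s_{\tilde g}\,\phi\,d\nu .
\end{equation}

We first check that the objects in Theorem \ref{main} are well defined.

\begin{lem}\label{lem:stokes}
Let $\sigma$ be a closed $2$-form and $p$ a function with $\iota_K\sigma=-dp$, and let $\theta$ be a
$K$-invariant $1$-form. Put $\sigma_t=\sigma+t\,d\theta$ and $p_t=p+t\,\theta(K)$ for $0\le t\le 1$.
Then $\iota_K\sigma_t=-dp_t$, and $\int_M u(p_t)\,\sigma_t^m$ is independent of $t$ for every smooth function
$u$ on an interval containing the values of $p_0$ and $p_1$.
\end{lem}

\begin{proof}
The first claim is Cartan's formula $\iota_Kd\theta=-d(\theta(K))$. The form $\theta\wedge\sigma_t^m$ is zero
for degree reasons, and contracting it with $K$ gives
$\theta(K)\,\sigma_t^m=m\,dp_t\wedge\theta\wedge\sigma_t^{m-1}$. Hence
\begin{align*}
\frac{\partial}{\partial t}\bigl(u(p_t)\,\sigma_t^m\bigr)
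&=u'(p_t)\,\theta(K)\,\sigma_t^m+m\,u(p_t)\,d\theta\wedge\sigma_t^{m-1}\\
&=m\,d\bigl(u(p_t)\,\theta\wedge\sigma_t^{m-1}\bigr),
\end{align*}
which integrates to zero.
\end{proof}

\begin{prop}[\cite{AM}]\label{prop:indep}
The cone $\mathcal P^G_\Omega$, the functions $\vol$ and $S$ on it, and the invariants $c_{\Omega,K,a}$ and
$\Fut^G_{\Omega,K,a}$ are the same for all $g\in\mathcal K^G_\Omega$.
\end{prop}

\begin{proof}
Let $g,g'\in\mathcal K^G_\Omega$, let $f=f_{K,a,g}$, and mark by a prime the objects attached to $g'$.
Write $\omega'=\omega+d\theta$, where $\theta$ is made $G$-invariant by averaging.
Lemma \ref{lem:stokes} with $u(x)=x$ shows that $f'=f+\theta(K)$.
So $f=f'$ at the zeros of $K$. Both functions attain their minima at such zeros, hence $\min f=\min f'$ and
$\mathcal P^G_\Omega$ is independent of $g$. Suppose now that $f>0$. Taking $u(x)=x^{-2m}$ we get $\vol=\vol'$.

To treat $S$, let $\rho=\mathrm{Ric}(J\cdot,\cdot)$ be the Ricci form. Bochner's formula for the Killing field
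$K$ says that the Hodge Laplacian of $g(K,\cdot)$ is $2\,\mathrm{Ric}(K,\cdot)$. As this Laplacian commutes with
$J$ and $d$, we have
$$
2\,\iota_K\rho=\Delta_g(\iota_K\omega)=-d\Delta_gf .
$$
Write $dv_{g'}=e^Fdv_g$ and put $\tau=dF\circ J$, a $G$-invariant $1$-form.
Since $\grad_gf=\grad_{g'}f'=-JK$,
\begin{align*}
2\rho'&=2\rho-2i\partial\bar\partial F=2\rho+d\tau,\\
\Delta_{g'}f'&=\mathrm{div}_{g'}(JK)=\mathrm{div}_g(JK)+dF(JK)=\Delta_gf+\tau(K).
\end{align*}
Thus Lemma \ref{lem:stokes}, applied to $\sigma=\omega+2\varepsilon\rho$, $p=f+\varepsilon\Delta_gf$ and the
$1$-form $\theta+\varepsilon\tau$, shows that for small $|\varepsilon|$ the integral
$$
\int_M(f+\varepsilon\Delta_gf)^{2-2m}\,\frac{(\omega+2\varepsilon\rho)^m}{m!}
$$
is the same for $g$ and $g'$. Because $2m\,\rho\wedge\omega^{m-1}=s_g\,\omega^m$, its derivative at
$\varepsilon=0$ is
\begin{equation}\label{eq:S2}
\int_M\bigl(s_gf^{2-2m}-2(m-1)f^{1-2m}\Delta_gf\bigr)\,dv_g .
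\end{equation}
After an integration by parts, \eqref{eq:S} and \eqref{eq:S2} both become
$$
\int_M\bigl(s_gf^{2-2m}+2(m-1)(2m-1)f^{-2m}|df|_g^2\bigr)\,dv_g .
$$
Therefore $S=S'$.

The derivatives of $\vol$ and $S$ in a direction $(H,b)$ are now independent of $g$ as well.
By \eqref{eq:var} this means that $\int_Mf_{H,b,g}\,d\nu$ and $\int_Ms_{\tilde g}f_{H,b,g}\,d\nu$ are
independent of $g$. The case $H=0$ gives the claim for $c_{\Omega,K,a}$, and the general case then gives it
for $\Fut^G_{\Omega,K,a}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $f=f_{K,a,g}$ and $\Fut=\Fut^G_{\Omega,K,a}$. For $H\in\mathfrak g$ let $h_H$ be the potential of $H$ with
$\int_Mh_H\,d\nu=0$. Then \eqref{eq:fut} becomes
$$
\Fut(H)=\int_Ms_{\tilde g}\,h_H\,d\nu .
$$
The function $f_0=f/\vol(K,a)$ satisfies $\int_Mf_0\,d\nu=1$ and
$\int_Ms_{\tilde g}f_0\,d\nu=d_{\Omega,K,a}=1$. So every $\phi\in E$ is uniquely of the form
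$\phi=h_H+\lambda f_0$ with $(H,\lambda)\in\mathfrak g\times\mathbf R$, and \eqref{eq:var} reads
\begin{equation}\label{eq:coord}
d\vol(\phi)=-2m\lambda,\qquad dS(\phi)=-2(m-1)\bigl(\Fut(H)+\lambda\bigr).
\end{equation}
Hence $d(S-\vol)(\phi)=2\bigl(\lambda-(m-1)\Fut(H)\bigr)$, which is a nonzero linear form.
It follows that $\tilde{\mathcal P}^G_\Omega=\{S=\vol\}$ is a smooth hypersurface whose tangent space at $f$
is the graph $\lambda=(m-1)\Fut(H)$, that is, the set of the vectors
$$
\xi_H=h_H+(m-1)\Fut(H)f_0,\qquad H\in\mathfrak g .
$$
The first formula of \eqref{eq:coord} now gives \eqref{eq:main}, and with it (b).
For (a), choose $g$ so that $s_{\tilde g}$ is constant. Then $\Fut(H)=s_{\tilde g}\int_Mh_H\,d\nu=0$ for all $H$,
and (b) applies.
\end{proof}

\section{Computations in the case of $\mathbf C\mathbf P^1\times\Sigma$}

Let $g$ be the product of the unit sphere with a compact Riemann surface $\Sigma$ of constant scalar
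curvature $\kappa$, let $C=\int_Mdv_g$, and let $G=S^1$ rotate the sphere.
A positive potential $f$ is an affine function of the height, determined by its values $x,y>0$ at the poles.
It is uniformly distributed between $x$ and $y$, and $\Delta_gf=2f-x-y$. Using \eqref{eq:S2} with $m=2$ and
$s_g=2+\kappa$, we find
$$
\vol=C\,\frac{x^2+xy+y^2}{3x^3y^3},\qquad S=C\,\frac{x^2+\kappa xy+y^2}{x^2y^2}.
$$
Put $r=\log(x/y)$ and $w=2\cosh r$, so that $d_{\Omega,K,a}=3xy\,(w+\kappa)/(w+1)$.
Then $\tilde{\mathcal P}^G_\Omega$ is parametrized by those $r$ with $w+\kappa>0$, and on it
$$
\vol=3C\,\frac{(w+\kappa)^2}{w+1},\qquad
\frac{d\vol}{dr}=6C\sinh r\;\frac{(w+\kappa)(w+2-\kappa)}{(w+1)^2}.
$$
By Theorem \ref{main}, the cKEM-Futaki invariant has no zero on $\tilde{\mathcal P}^G_\Omega$ if $\kappa\le-2$,
one zero if $-2<\kappa\le4$, and three zeros if $\kappa>4$. For $\Sigma=\mathbf C\mathbf P^1$ the ratio of the
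two areas is $\kappa/2$, and we recover the threshold $2$ of \cite{L1} and \cite[section 4.2]{FO1}.

We end with two remarks on the scope of \eqref{eq:main}.

\begin{rem}
The factor $\frac m{m-1}-c_{\Omega,K,a}$ mentioned in the introduction does vanish at some points.
Take $\kappa<-2$ above and move along $(x,y)=(t,t+1)$, $t>0$, that is, add constants to $f$.
Then $d_{\Omega,K,a}$ is positive for small $t$, tends to $0$ as $t\to0$, and is negative for large $t$.
At its maximum $dS(1)/S=d\vol(1)/\vol$, which by \eqref{eq:var} means $c_{\Omega,K,a}=2d_{\Omega,K,a}>0$.
Rescaling $f$ gives a point of $\tilde{\mathcal P}^G_\Omega$ with $c_{\Omega,K,a}=2=\frac m{m-1}$.
The identity \eqref{eq:main} holds there as at any other point.
\end{rem}

\begin{rem}
On a level set $d_{\Omega,K,a}=\gamma$, the second formula of \eqref{eq:coord} becomes
$dS(\phi)=-2(m-1)(\Fut(H)+\gamma\lambda)$. If $\gamma\ne0$, the same proof gives Theorem \ref{main} on this
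level set, with the constant in \eqref{eq:main} divided by $\gamma$. If $\gamma=0$, the level set is invariant
under scaling, so $\vol$ has no critical point on it. In that case $\Fut\equiv0$ if and only if $dS=0$.
\end{rem}

\end{document}
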